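\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title[Root vectors of the wave equation with Dirac damping]{A short proof of the Riesz basis criterion for the wave equation with Dirac damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
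We study the root vectors of a string with fixed ends and a complex Dirac damping at an interior point. Ku\v{c}era determined exactly when they are complete and when they form a Riesz basis. We give a short, self-contained proof of his theorem, including the description of the exceptional damping constants. After the string is unfolded, completeness follows from Liouville's theorem, and the basis property turns out to be equivalent to a uniform gap between distinct eigenvalues. The arguments for completeness and for rational placements apply without change to compact star graphs.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Bamberger, Rauch and Taylor \cite{BRT}, a string touched lightly at a point $a\in(0,\pi)$ obeys
\begin{equation}\label{wave}
u_{tt}-u_{xx}+\alpha\,\delta(x-a)\,u_t=0,\qquad u(0,t)=u(\pi,t)=0.
\end{equation}
To expand solutions in modes, one needs to know whether the root vectors of the generator form a Riesz basis of the energy space.

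Cox and Henrot \cite{CH} proved that they do when $a\in\pi\mathbb Q$ and $0\le\alpha\ne2$. Complex $\alpha$ were studied by Krej\v{c}i\v{r}\'ik and Royer \cite{KR} on non-compact star graphs, and by Krej\v{c}i\v{r}\'ik and Lipovsk\'y \cite{KL} on the interval. The full answer is due to Ku\v{c}era \cite{K}. He obtains completeness from the Liv\v{s}ic trace criterion. The spectral sum in that criterion is evaluated by Poisson summation for rational $a/\pi$, and extended to all $a$ using the eigenvalue estimates of \cite{KL}. The basis property is then decided by pairing explicit root vectors of the generator and its adjoint, and by Bessel estimates for both families.

Once \eqref{wave} is written as a first-order system, general theories also become available. Malamud and Oridoroga \cite{MO} prove completeness under weakly regular boundary conditions. Lunyov and Malamud \cite{LM1,LM2} obtain Riesz bases under regular conditions with asymptotically separated eigenvalues, and decide separation in several special cases. Jacob, Kaiser and Zwart \cite{JKZ} combine exact controllability with a theorem of Zwart \cite{Z}, which rests on the $H^\infty$-calculus and Carleson interpolation. Without separation, these methods give bases in which close eigenvalues are grouped together.

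The aim of this paper is to prove Ku\v{c}era's theorem without any of these results. We use only Plancherel's theorem, elementary complex analysis and the basic properties of Riesz projections. The generator is reduced to $\mathrm d/\mathrm dx$ on two intervals, whose resolvent is explicit. We estimate its projections on circles that stay away from the spectrum. As a result, we need no adjoint, trace formula, eigenvalue asymptotics or formula for generalized eigenvectors. The arithmetic of $a$ enters only at the end, in deciding whether the spectrum has a gap.

The individual tools are classical. The unfolding is d'Alembert's; the variables $u_t\pm u_x$ also appear in the Bessel estimate of \cite{K}. Contour integration for such systems goes back to Birkhoff and Langer \cite{BL}, and its use for unconditional convergence is in the spirit of Shkalikov \cite{S}. Proving completeness through an entire function is also standard (cf.\ \cite{MO}), as are compactness of translates \cite[Ch.~VI]{L} and averaging over signs \cite{W}. The periodicity argument in Section~\ref{sec:rational} is from \cite{CH}. The construction of close eigenvalues in Proposition~\ref{irrational}, and the test of $\alpha=\pm2$ in Lemma~\ref{null}, are shortened versions of steps in \cite{K}.

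Section~\ref{sec:model} states the results. Section~\ref{sec:general} contains the reduction and the resolvent formula, and Section~\ref{sec:basis} the proofs of the theorems.

\section{The model and main results}\label{sec:model}

\subsection{The wave operator}
Let $\mathcal H=H^1_0(0,\pi)\times L^2(0,\pi)$ with $\|(u,v)\|^2=\|u'\|_{L^2}^2+\|v\|_{L^2}^2$. Inner products are linear in the second argument. The generator of \eqref{wave} is
\[
A(u,v)=(v,u''),
\]
where $u''$ is taken on each side of $a$. Its domain consists of the pairs $u,v\in H^1_0(0,\pi)$ such that $u$ is $H^2$ on $(0,a)$ and on $(a,\pi)$, and $u'(a+)-u'(a-)=\alpha v(a)$. Throughout, $b\coloneqq\pi-a$.

\subsection{The root vectors}
A root vector is a non-zero element of a root subspace $\bigcup_k\ker(A-\mu)^k$. The root vectors are \emph{complete} if their span is dense. They \emph{form a Riesz basis} if some sequence of them is the image of an orthonormal basis under a bounded invertible operator. Whenever we prove this, any union of orthonormal bases of the root subspaces will do.

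For $a\notin\pi\mathbb Q$, the exceptional set $\mathcal E_a$ of \cite{K} consists of those $\alpha$ for which there are $X,Y\in\C\setminus\{0,1\}$ with
\begin{gather}
|X|^b=|Y|^a,\label{modulus}\\
\alpha=-2\,\frac{XY-1}{(X-1)(Y-1)},\qquad aX(Y-1)^2+bY(X-1)^2=0.\label{XY}
\end{gather}

\begin{theorem}[{\cite[Theorems 2.4 and 4.14]{K}}]\label{main}
Let $a\in(0,\pi)$ and $\alpha\in\C$. The root vectors of $A$ are complete exactly when $\alpha\ne\pm2$. Moreover:
\begin{enumerate}
\item For $a\in\pi\mathbb Q$, they form a Riesz basis whenever $\alpha\ne\pm2$.
\item For $a\notin\pi\mathbb Q$, they form a Riesz basis exactly when $\alpha\notin\mathcal E_a\cup\{\pm2\}$. The set $\mathcal E_a$ has planar measure zero and contains neither $2$ nor $-2$.
\end{enumerate}
\end{theorem}

\subsection{Star graphs}
It costs nothing to treat $n\ge1$ strings $(0,\ell_j)$ joined at $0$. Now $\mathcal H$ consists of the pairs $(u,v)$ with
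\[
u_j\in H^1(0,\ell_j),\quad u_j(\ell_j)=0,\quad u_1(0)=\dots=u_n(0),\quad v_j\in L^2(0,\ell_j),
\]
and $\|(u,v)\|^2=\sum_j(\|u_j'\|_{L^2}^2+\|v_j\|_{L^2}^2)$. The operator $A(u,v)=(v,u'')$ is defined on those $(u,v)\in\mathcal H$ for which
\[
u_j\in H^2(0,\ell_j),\qquad (v,u'')\in\mathcal H,\qquad \sum_j u_j'(0)=\alpha v_1(0).
\]
The interval is the case $n=2$, $\ell_1=a$, $\ell_2=b$, with $x$ the distance from the damped point.

\begin{theorem}\label{star}
On a star graph with $n$ edges, the root vectors of $A$ are complete exactly when $\alpha\ne\pm n$. If $\alpha\ne\pm n$ and all ratios $\ell_j/\ell_k$ are rational, they form a Riesz basis.
\end{theorem}

This contains the result for equal lengths \cite[Theorem 5.3]{K}, and all of Theorem~\ref{main} except item (2).

\section{Basic properties of the wave operator}\label{sec:general}

\subsection{Unfolding}
Put $L_j=2\ell_j$, $L=\diag(L_1,\dots,L_n)$ and $\mathcal L=\bigoplus_jL^2(0,L_j)$. Let $\Pi$ be the orthogonal projection of $\C^n$ onto the span of $(1,\dots,1)^T$, and let
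\[
M_\pm\coloneqq(I-\Pi)+(\alpha\pm n)\Pi,\qquad\text{so that}\quad\det M_\pm=\alpha\pm n.
\]
Write $f(0)$ and $f(L)$ for the column vectors $(f_j(0))_j$ and $(f_j(L_j))_j$. Define an operator in $\mathcal L$ by
\[
Bf=f',\qquad \dom B=\Bigl\{f\in\textstyle\bigoplus_jH^1(0,L_j)\Bigm| M_+f(L)=M_-f(0)\Bigr\}.
\]

\begin{lemma}\label{unfold}
The operator $A$ is injective, and $B$ is unitarily equivalent to $A\oplus0$ in $\mathcal H\oplus\C^{n-1}$.
\end{lemma}

\begin{proof}
If $A(u,v)=0$, then $v=0$ and $u_j=c(1-x/\ell_j)$. The vertex condition gives $c=0$.

For $(u,v)\in\mathcal H$, extend $u_j$ and $v_j$ to $(0,L_j)$ by odd reflection about $\ell_j$, and set
\[
f=U(u,v)\coloneqq(u'+v)/\sqrt2.
\]
Then $u_j'/\sqrt2$ and $v_j/\sqrt2$ are the even and odd parts of $f_j$ about $\ell_j$, and $\int_0^{L_j} f_j=-\sqrt2\,u_j(0)$. Hence $U$ is an isometry onto the space of those $f$ for which $\int f_j$ does not depend on $j$. This space is $\mathcal N^\perp$, where $\mathcal N$ consists of the constant vectors $c$ with $\Pi c=0$.

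We have $f_j\in H^1(0,L_j)$ if and only if $u_j',v_j\in H^1(0,\ell_j)$ and $v_j(\ell_j)=0$. When this holds for all $j$, we have $\sqrt2f(0)=u'(0)+v(0)$ and $\sqrt2f(L)=u'(0)-v(0)$, so
\[
M_+f(L)-M_-f(0)=\sqrt2\,\Bigl[\Pi\bigl(nu'(0)-\alpha v(0)\bigr)-(I-\Pi)v(0)\Bigr].
\]
This vanishes exactly when the $v_j(0)$ coincide and $\sum_ju_j'(0)=\alpha v_1(0)$. Thus $U\dom A=\mathcal N^\perp\cap\dom B$, and there $f'=(v'+u'')/\sqrt2=UA(u,v)$. Finally, $\mathcal N\subset\ker B$.
\end{proof}

The root subspaces of $B$ are therefore the images of those of $A$, together with $\mathcal N$. So it suffices to prove both theorems for $B$.

\subsection{The resolvent}
For $c\in\C^n$, let $\e^{\lambda x}c\in\mathcal L$ have components $\e^{\lambda x}c_j$. Put
\[
\Delta(\lambda)\coloneqq M_+\e^{\lambda L}-M_-,\qquad D\coloneqq\det\Delta,\qquad
\hat f(\lambda)\coloneqq\Bigl(\int_0^{L_j}\e^{-\lambda y}f_j(y)\dd y\Bigr)_j .
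\]
The solutions of $\lambda h-h'=f$ are
\begin{equation}\label{resolvent}
h=\e^{\lambda x}c-\int_0^x\e^{\lambda(x-y)}f(y)\dd y,\qquad c\in\C^n,
\end{equation}
and $h\in\dom B$ means $\Delta(\lambda)c=M_+\e^{\lambda L}\hat f(\lambda)$. So the zeros of $D$ are eigenvalues. At every other $\lambda$, the resolvent $(\lambda-B)^{-1}$ exists, is compact, and is given by \eqref{resolvent} with
\[
c=K(\lambda)\hat f(\lambda),\qquad K(\lambda)\coloneqq\Delta(\lambda)^{-1}M_+\e^{\lambda L}.
\]

Suppose that $D\not\equiv0$. The residue $P_\mu$ of the resolvent at an eigenvalue $\mu$ is a finite-rank projection onto the root subspace, and it annihilates the other root subspaces \cite[Ch.~III, \S6]{Kato}. The integral term in \eqref{resolvent} is entire in $\lambda$, so
\begin{equation}\label{projection}
P_\mu f=\frac1{2\pi\ii}\oint_{|\lambda-\mu|=r}\e^{\lambda x}K(\lambda)\hat f(\lambda)\dd\lambda
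\end{equation}
for every $r>0$ smaller than the distance from $\mu$ to the rest of the spectrum.

\subsection{The characteristic matrix}
For an invertible diagonal matrix $Z$, put $\Delta_Z(z)\coloneqq M_+Z\e^{zL}-M_-$ and $D_Z\coloneqq\det\Delta_Z$. For $Z=\e^{\lambda L}$ these are the translates of $\Delta$ and $D$ by $\lambda$.

\begin{lemma}\label{matrix}
Let $\alpha\ne\pm n$.
\begin{enumerate}
\item There is $\omega>0$ such that $\sigma(B)\subset\{|\Re\lambda|<\omega\}$, the matrix $\Delta(\lambda)^{-1}$ is bounded on $\Re\lambda\le-\omega$, and $\e^{\lambda L}\Delta(\lambda)^{-1}$ is bounded on $\Re\lambda\ge\omega$.
\item Every sequence $\lambda_k$ with bounded real parts has a subsequence along which $\e^{\lambda_kL}$ tends to an invertible diagonal matrix $Z$. Then $\Delta(\lambda_k+z)\to\Delta_Z(z)$ locally uniformly, and $D_Z\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
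Both $M_\pm$ are invertible. Item (1) holds because $\Delta(\lambda)\to-M_-$ as $\Re\lambda\to-\infty$, and $\Delta(\lambda)\e^{-\lambda L}\to M_+$ as $\Re\lambda\to+\infty$. In (2), the matrices $\e^{\pm\lambda_kL}$ are bounded, and $D_Z(z)\to\det(-M_-)\ne0$ as $z\to-\infty$.
\end{proof}

For the interval and $\alpha\ne-2$, the identity $(\alpha+2)M_+^{-1}M_-=(\alpha+2)I-4\Pi$ gives
\begin{equation}\label{two}
M_+\diag(X,Y)-M_-=\frac{M_+}{\alpha+2}
\begin{pmatrix}(\alpha+2)X-\alpha&2\\2&(\alpha+2)Y-\alpha\end{pmatrix}.
\end{equation}
Hence the determinant of the left-hand side is, for every $\alpha$,
\[
Q(X,Y)\coloneqq\alpha(X-1)(Y-1)+2(XY-1).
\]

\begin{remark}
Although we do not need multiplicities, \eqref{projection} also yields them. The operator $f\mapsto\e^{\lambda x}K(\lambda)\hat f(\lambda)$ has trace $\Tr(KL)=\Tr(\Delta^{-1}\Delta')=D'/D$. So the rank of $P_\mu$ is the order of $\mu$ as a zero of $D$. For the interval,
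\[
D(\lambda)=Q(\e^{2a\lambda},\e^{2b\lambda})=4\e^{\pi\lambda}\bigl(\sinh\pi\lambda+\alpha\sinh a\lambda\,\sinh b\lambda\bigr),
\]
and the simple zero at $0$ corresponds to $\mathcal N$. This recovers \cite[Theorem 2.1]{K}.
\end{remark}

\section{Basis of root vectors}\label{sec:basis}

\subsection{Completeness}

\begin{proposition}\label{complete}
The root vectors of $B$ are complete if and only if $\alpha\ne\pm n$.
\end{proposition}

\begin{proof}
Let $\alpha=-n$. Applying $\Pi$ to the boundary condition gives $\sum_jf_j(0)=0$ on $\dom B$. The components of a root vector $f$ are polynomials times an exponential, and all derivatives of $f$ lie in $\dom B$. Thus all Taylor coefficients of $\sum_jf_j(x)$ at $0$ vanish, and $\sum_jf_j(x)=0$ for $0<x<\min_jL_j$. This condition defines a proper closed subspace of $\mathcal L$. For $\alpha=n$, the same argument applies to $\sum_jf_j(L_j-x)$.

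Now let $\alpha\ne\pm n$, and let $g$ be orthogonal to all root vectors. Fix $c\in\C^n$. The function $h_\lambda\coloneqq\e^{\lambda x}\Delta(\lambda)^{-1}c$ is meromorphic in $\lambda$ and satisfies
\[
h_\lambda'=\lambda h_\lambda,\qquad M_+h_\lambda(L)-M_-h_\lambda(0)=c.
\]
Insert the Laurent series $h_\lambda=\sum_k\eta_k(\lambda-\mu)^k$ at a pole $\mu$. For $k<0$ we get $\eta_k\in\dom B$ and $(B-\mu)\eta_k=\eta_{k-1}$, so these coefficients lie in the root subspace. Therefore $\Phi(\lambda)\coloneqq\inner g{h_\lambda}$ is entire.

By Lemma~\ref{matrix}(1), the $j$th component of $h_\lambda$ is a bounded multiple of $\e^{\lambda x}$ for $\Re\lambda\le-\omega$, and of $\e^{\lambda(x-L_j)}$ for $\Re\lambda\ge\omega$. Hence
\begin{equation}\label{decay}
|\Phi(\lambda)|\le C\,|\Re\lambda|^{-1/2}\qquad\text{for }|\Re\lambda|\ge\omega.
\end{equation}
Suppose that $|\Phi(\lambda_k)|\to\infty$ with $|\Re\lambda_k|<\omega$. Pass to a subsequence as in Lemma~\ref{matrix}(2), and choose a circle $|z|=r$ free of zeros of $D_Z$. On it, $\Delta(\lambda_k+z)^{-1}$ is bounded uniformly for large $k$, and hence so is $\Phi(\lambda_k+z)$. This contradicts the maximum principle.

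So $\Phi$ is bounded, and $\Phi\equiv0$ by Liouville's theorem and \eqref{decay}. As $c$ was arbitrary, $g$ is orthogonal to every $\e^{\lambda x}c$ with $D(\lambda)\neq0$, and by continuity for all $\lambda$. The Fourier transforms of the $g_j$ therefore vanish, and $g=0$.
\end{proof}

\subsection{The gap condition}
Call $\sigma(B)$ \emph{separated} if the distances between its distinct points have a positive lower bound. Multiple eigenvalues are allowed.

\begin{proposition}\label{gap}
Let $\alpha\ne\pm n$. If $\sigma(B)$ is separated, the root vectors of $B$ form a Riesz basis. For the interval, the converse also holds.
\end{proposition}

\begin{proof}
Let distinct eigenvalues be more than $4\delta>0$ apart. The annuli
\[
\Omega_\mu\coloneqq\{\lambda\mid\delta\le|\lambda-\mu|\le2\delta\},\qquad\mu\in\sigma(B),
\]
are disjoint, lie in the strip $\Sigma\coloneqq\{|\Re\lambda|\le\omega+2\delta\}$, and are at distance at least $\delta$ from $\sigma(B)$.

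The matrix $K$ is bounded on their union. Otherwise, take points $\lambda_k$ in the union with $\|K(\lambda_k)\|\to\infty$, and pass to a subsequence as in Lemma~\ref{matrix}(2). Since $D(\lambda_k+z)\ne0$ for $|z|<\delta$, Hurwitz's theorem gives $D_Z(0)\ne0$. Then $K(\lambda_k)\to\Delta_Z(0)^{-1}M_+Z$, a contradiction.

Pair \eqref{projection} with $g\in\mathcal L$, note that $|\inner g{\e^{\lambda x}c}|\le|\hat g(-\bar\lambda)|\,|c|$, and average over $r\in[\delta,2\delta]$. This turns the contour integral into an area integral over $\Omega_\mu$. Summing over $\mu$ and writing $\lambda=s+\ii t$, we get
\begin{equation}\label{key}
\sum_\mu|\inner g{P_\mu f}|\le C_1\iint_\Sigma|\hat g(-s+\ii t)|\,|\hat f(s+\ii t)|\dd t\dd s\le C\,\|g\|\,\|f\|.
\end{equation}
The last step uses the Cauchy--Schwarz inequality and Plancherel's identity $\int_{\mathbb R}|\hat f(s+\ii t)|^2\dd t=2\pi\|\e^{-sx}f\|^2$.

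Let $f=\sum f_\mu$ be a finite sum with $f_\mu\in\ran P_\mu$. For signs $\varepsilon_\mu=\pm1$, put $f^\varepsilon=\sum\varepsilon_\mu f_\mu$. Then $f^\varepsilon=\sum\varepsilon_\mu P_\mu f$ and $f=\sum\varepsilon_\mu P_\mu f^\varepsilon$, so \eqref{key} gives $C^{-1}\|f\|\le\|f^\varepsilon\|\le C\|f\|$. Averaging $\|f^\varepsilon\|^2$ over all signs yields
\[
C^{-2}\|f\|^2\le\sum\|f_\mu\|^2\le C^2\|f\|^2.
\]
Such $f$ are dense by Proposition~\ref{complete}. Hence any union of orthonormal bases of the spaces $\ran P_\mu$ is a Riesz basis.

Conversely, consider the interval and suppose that there is a Riesz basis of root vectors. Each $P_\mu$ is a coordinate projection for this basis, so $\sup_\mu\|P_\mu\|<\infty$. Put
\[
\xi_\lambda\coloneqq\e^{\lambda x}\bigl(2,\ \alpha-(\alpha+2)\e^{2a\lambda}\bigr)^T.
\]
The first row of the last matrix in \eqref{two} shows that $\xi_\mu$ is an eigenvector whenever $\mu\in\sigma(B)$. On the strip $|\Re\lambda|\le\omega$, the map $\lambda\mapsto\xi_\lambda$ has bounded derivative, and its first component gives $\|\xi_\lambda\|\ge c_0>0$. For eigenvalues $\mu\ne\nu$ we conclude that
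\[
c_0\le\|\xi_\mu\|=\|P_\mu(\xi_\mu-\xi_\nu)\|\le C_2\,|\mu-\nu|.\qedhere
\]
\end{proof}

\subsection{Rational placement}\label{sec:rational}
Let $\alpha\ne\pm n$, and let all $L_j$ be integer multiples of some $\tau>0$. Then $D$ is a non-zero polynomial in $\e^{\tau\lambda}$. Its zeros form finitely many cosets of $(2\pi\ii/\tau)\mathbb Z$, which is a separated set. Propositions~\ref{complete} and~\ref{gap} now give Theorem~\ref{star}, and with it everything in Theorem~\ref{main} except item (2).

\subsection{Irrational placement}
From now on we consider the interval with $a\notin\pi\mathbb Q$, so that $b/a$ is irrational. For $X,Y\notin\{0,1\}$, put
\[
p=\frac{X+1}{X-1},\quad q=\frac{Y+1}{Y-1},\qquad\text{that is,}\qquad X=\frac{p+1}{p-1},\quad Y=\frac{q+1}{q-1}.
\]
Then $p,q\ne\pm1$. Since $p^2-1=4X/(X-1)^2$, and likewise for $q$, the system \eqref{XY} becomes
\begin{equation}\label{pq}
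p+q=-\alpha,\qquad ap^2+bq^2=\pi.
\end{equation}

\begin{lemma}\label{double}
Let $Z=\diag(X,Y)$ be invertible. Then $D_Z(0)=D_Z'(0)=0$ if and only if $X,Y\ne1$ and \eqref{pq} holds. Moreover, $D$ has at most two multiple zeros.
\end{lemma}

\begin{proof}
We have $D_Z(z)=Q(X\e^{2az},Y\e^{2bz})$. If $X=1$ or $Y=1$, then $D_Z(0)=0$ forces $X=Y=1$, and in that case $D_Z'(0)=4\pi$. Otherwise, near $z=0$,
\[
\frac{D_Z(z)}{(X\e^{2az}-1)(Y\e^{2bz}-1)}=\alpha+\frac{X\e^{2az}+1}{X\e^{2az}-1}+\frac{Y\e^{2bz}+1}{Y\e^{2bz}-1}.
\]
At $0$, the right-hand side has value $\alpha+p+q$ and derivative $a(1-p^2)+b(1-q^2)$. This proves the first claim.

Eliminating $q$ from \eqref{pq} leaves a quadratic equation in $p$ with leading coefficient $\pi$. So at multiple zeros $\lambda$ of $D$, the pair $(\e^{2a\lambda},\e^{2b\lambda})$ takes at most two values. This pair determines $\lambda$, because $b/a$ is irrational.
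\end{proof}

\begin{proposition}\label{irrational}
Let $\alpha\ne\pm2$. Then $\sigma(B)$ is separated if and only if $\alpha\notin\mathcal E_a$.
\end{proposition}

\begin{proof}
Suppose that $\mu_k\ne\nu_k$ are eigenvalues with $\mu_k-\nu_k\to0$. By Lemma~\ref{matrix}, we may assume that $\e^{\mu_kL}$ tends to an invertible $Z=\diag(X,Y)$. Condition \eqref{modulus} holds for each $\e^{\mu_kL}$, and hence for the limit. The two zeros $0$ and $\nu_k-\mu_k$ of $D(\mu_k+\cdot)$ merge, so $D_Z$ has a multiple zero at $0$ by Hurwitz's theorem. By Lemma~\ref{double}, $\alpha\in\mathcal E_a$.

Conversely, let $X,Y\notin\{0,1\}$ satisfy \eqref{modulus} and \eqref{XY}, and put $Z=\diag(X,Y)$. Choose $\lambda_0$ with $\e^{2a\lambda_0}=X$. Then $|\e^{2b\lambda_0}|=|Y|$ by \eqref{modulus}. Orbits of an irrational rotation are dense, so there are integers $m_k\to\infty$ such that $\lambda_k\coloneqq\lambda_0+\ii\pi m_k/a$ satisfies $\e^{\lambda_kL}\to Z$.

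By Lemma~\ref{double}, $D_Z$ has a multiple zero at $0$. Given $\varepsilon>0$, Hurwitz's theorem shows that for large $k$ the function $D$ has at least two zeros within $\varepsilon$ of $\lambda_k$, counted with multiplicity. Since $|\lambda_k|\to\infty$ and $D$ has at most two multiple zeros, they are eventually distinct. Thus $\sigma(B)$ is not separated.
\end{proof}

\begin{lemma}\label{null}
The set $\mathcal E_a$ has planar measure zero and contains neither $2$ nor $-2$.
\end{lemma}

\begin{proof}
The solutions of $ap^2+bq^2=\pi$ are $p=\sqrt{\pi/a}\,\cos w$, $q=\sqrt{\pi/b}\,\sin w$ with $w\in\C$. Condition \eqref{modulus} says that $w$ is a zero of
\[
H(w)\coloneqq b\log\Bigl|\frac{p+1}{p-1}\Bigr|-a\log\Bigl|\frac{q+1}{q-1}\Bigr|.
\]
This function is real-analytic on a connected open set, namely the complement of the discrete set where $p$ or $q$ equals $\pm1$. At $w=0$ we have $p>1$ and $q=0$, so $H(0)>0$. The zeros of $H$ therefore form a null set. So does $\mathcal E_a$, which is their image under the entire function $-(p+q)$.

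Replacing $(X,Y)$ by $(1/X,1/Y)$ preserves \eqref{modulus} and changes the signs of $p$ and $q$. It is thus enough to exclude $\alpha=-2$, and by symmetry we may assume $a<b$. By \eqref{pq}, $p=1+t$ and $q=1-t$, where $\pi t^2=2(b-a)t$ and $t\ne0$. This gives
\[
X=\frac{2b}{b-a},\qquad Y=-\frac{2a}{b-a}.
\]
Hence $|X|>\max(1,|Y|)$, so $|X|^b>|X|^a>|Y|^a$, contrary to \eqref{modulus}.
\end{proof}

Propositions~\ref{complete}, \ref{gap} and~\ref{irrational}, together with Lemma~\ref{null}, give item (2). This finishes the proof of Theorem~\ref{main}.

\end{document}
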